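\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A convex disc with no optimal double lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Translates of a convex disc $K$ cannot pack the plane more densely than
they do in a lattice. If translates of $-K$ are also allowed, the
corresponding question is whether a double lattice is always best. We show
that it is not, by exhibiting a convex dodecagon for which a packing with
four bodies per period is denser than every double-lattice packing. More
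generally, for every $m$ we give a convex dodecagon for which no packing
with at most $m$ bodies per period is densest. The dodecagons are small
perturbations of a regular hexagon, and the better packings are governed by
three Sturmian sequences whose common slope is selected by the shape. The
same conclusions hold for smooth, strictly convex discs arbitrarily close
to a circle.
\end{abstract}

\section{Introduction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75]
\clip (0,0) rectangle (11,4.4);
\foreach \a in {-4,...,12}{\foreach \b in {0,...,6}{
  \pgfmathtruncatemacro{\g}{(mod(\a+4,2)+mod(\b,2))<0.5 ? 40 : 0}
  \draw[fill=black!\g,shift={({\a+0.5*\b},{0.866*\b})}]
   (30:0.56)--(90:0.56)--(150:0.56)--(210:0.56)--(270:0.56)--(330:0.56)--cycle;}}
\end{tikzpicture}
\caption{A schematic view of a packing by translates of a dodecagon $K$
(white) and of $-K$ (grey) that is denser than every double-lattice packing
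of $K$. The dodecagon is too close to a regular hexagon for the difference
to be drawn.}
\label{fig:four}
\end{figure}

Finding the densest packing of a shape is an optimization problem with
infinitely many variables. It becomes a finite problem once we know that
some optimal packing repeats with a short period. For convex discs in the
plane, this is known when all the copies have the same orientation. We
consider the next case, in which copies may also be turned through a
halfturn.

Following~\cite{FTK}, write $\delta_{T^*}(K)$ for the supremum of the
densities of packings by translates of a convex disc $K$ and of $-K$. The
simplest such packings are the \emph{double-lattice packings}, which consist
of a lattice packing of $K$ together with its image under a halfturn. Their
greatest density is denoted by $\delta_{L^*}(K)$. Does
$\delta_{T^*}(K)=\delta_{L^*}(K)$ hold for every convex disc? To our
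knowledge this question has remained open.

\subsection{The evidence for double lattices}

Rogers~\cite{Rogers} proved that no packing by translates of a convex disc
is denser than the best lattice packing. L.~Fejes T\'oth~\cite{FT} proved
that for a centrally symmetric disc this remains true when all rotations are
allowed. In particular the answer to our question is positive for centrally
symmetric discs. It is also positive for triangles and quadrilaterals, which
tile in double lattices. Convexity matters here: Bezdek and
Kert\'esz~\cite{BK} found non-convex discs whose translates pack more
densely than any lattice allows.

G.~and W.~Kuperberg~\cite{KK} described the densest double-lattice packings
in terms of inscribed parallelograms, and deduced that
$\delta_{L^*}(K)\ge\sqrt3/2$. Mount~\cite{Mount} turned their description
into an algorithm for polygons. Kallus and Kusner~\cite{KallusKusner} showed
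that, apart from certain exceptional cases, the best double-lattice packing
of a convex polygon is locally optimal, even when the copies may rotate.
Hales and Kusner~\cite{HK} gave a computer-assisted proof of global
optimality for the regular pentagon. Further background can be found
in~\cite{Lagerungen}.

\subsection{Main result}

In this paper we answer the question in the negative.

\begin{theorem}\label{thm:main}
There is a convex dodecagon $K$ with $\delta_{T^*}(K)>\delta_{L^*}(K)$.
Some packing by translates of $K$ and $-K$ with four bodies per period is
denser than every such packing with at most three bodies per period.
\end{theorem}

One might hope to repair the statement by allowing more than two lattices.
Let $\delta_m(K)$ be the supremum of the densities of packings by translates
of $K$ and $-K$ with at most $m$ bodies per period, so that
$\delta_{L^*}(K)\le\delta_2(K)$. No value of $m$ suffices for all discs.

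\begin{theorem}\label{thm:all}
For every positive integer $m$ there is a convex dodecagon $K$ with
$\delta_{T^*}(K)>\delta_m(K)$. There are also smooth, strictly convex discs
with this property arbitrarily close to a circular disc.
\end{theorem}

Our dodecagons differ from a regular hexagon by an amount of order $\eps$,
and the competing packings differ in density by an amount of order $\eps^2$.
In Section~\ref{sec:shape} we define the shapes and construct a family of
packings indexed by a slope $\alpha$. In Section~\ref{sec:rigid} we show
that any dense packing with a short period is described, as $\eps\to0$, by
three sequences, one for each family of rows of the honeycomb. In
Section~\ref{sec:classify} we classify those triples of sequences. The best
ones have a slope prescribed by the shape, whereas a short period forces a
slope with a small denominator. Section~\ref{sec:family} carries the result
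over to discs near a circle.

The arrangements of signs that we use are known in symbolic dynamics. The
two-valued array
$\lfloor(i+j)\alpha\rfloor-\lfloor i\alpha\rfloor-\lfloor j\alpha\rfloor$
appears in the work of Kari and Szabados~\cite{KS}, and systems of Sturmian
lines in three directions are studied by Akiyama, Hamada and Ito~\cite{AHI}
in connection with aperiodic tiles. We prove the few facts about them that
we need.

\subsection{Terminology}

A \emph{convex disc} is a compact convex subset of the plane with nonempty
interior, and $|K|$ is its area. A \emph{packing} always means a family of
translates of $K$ and $-K$, called \emph{bodies}, with disjoint interiors.
Its \emph{density} is the upper limit of the proportion that it covers of a
large circular disc about the origin. It has \emph{$N$ bodies per period} if
it is invariant under a lattice of translations that has $N$ orbits on the
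bodies.

We identify the plane with
\[
E=\{x\in\R^3: x_1+x_2+x_3=0\},
\]
read indices modulo $3$, and write $\one=(1,1,1)$. Put
\[
v_1=(2,-1,-1),\qquad v_2=(-1,2,-1),\qquad v_3=(-1,-1,2),
\]
and let $\Lambda$ be the lattice that these vectors generate. Its points are
called \emph{sites}. The translates by $\Lambda$ of the regular hexagon
\[
H=\{x\in E: |x_j|\le1 \text{ for } j=1,2,3\}
\]
form the \emph{honeycomb}, in which the neighbours of a site $p$ are the six
sites $p\pm v_j$.

The \emph{row numbers} of a site $p$ are $n_j=(p_{j+2}-p_{j+1})/3$. They
identify $\Lambda$ with the set of integer triples $(n_1,n_2,n_3)$ with sum
zero. A step by $v_j$ fixes $n_j$, increases $n_{j+1}$ by $1$, and decreases
$n_{j+2}$ by $1$.

For a function $W$ on $\Lambda$ we put $\Delta_jW(p)=W(p+v_j)-W(p)$. For a
function $f$ on $\Z$ we put $f'(n)=f(n+1)-f(n)$. Angle brackets denote the
mean value of a periodic function.

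\section{The dodecagon and its packings}\label{sec:shape}

Fix a real number $\theta$ with $|\theta|<1/12$. For small $\eps>0$ put
$c=\frac12-3\eps\theta$, and let $C$ be the set of $y\in\R^3$ that satisfy
\begin{equation}\label{eq:C}
y_j+2\eps\,|y_{j+1}+c|\le1,\qquad -y_j+2\eps\,|y_{j+1}-c|\le1
\qquad(j=1,2,3).
\end{equation}
This is a centrally symmetric convex polytope, a cube with a slight crease
in each face. Our disc is a section of it, taken a little off centre:
\[
K=K(\eps,\theta)=(C+\eps\one)\cap E.
\]
As $\eps\to0$ it converges to $H$. For small $\eps$ it is a dodecagon,
obtained from $H$ by moving the sides alternately outward and inward and
then bending each side near its midpoint.

Because $C=-C$, we have $-K=(C-\eps\one)\cap E$. Thus for $s=\pm1$ and
$z\in E$,
\[
sK+z=(C+Z)\cap E,\qquad\text{where } Z=z+s\eps\one .
\]
We call $Z$ the \emph{lifted centre} of the body. Lifted centres are exactly
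the points of $\R^3$ with coordinate sum $\pm3\eps$. They let us state one
non-overlapping condition for all four combinations of signs.

\begin{lemma}\label{lem:contact}
There is a constant $\eta>0$ with the following property. Suppose that
$\eps<\eta$, and that two bodies have lifted centres $Z$ and $Z'=Z+v_j+D$
with $\|D\|<\eta$. Then their interiors are disjoint if and only if
\[
D_j\ge-2\eps\,|D_{j+1}-6\eps\theta| .
\]
\end{lemma}

\begin{proof}
By symmetry we may take $j=1$. A point $x$ in the interior of both bodies
satisfies
\begin{equation}\label{eq:two}
x_1-Z_1+2\eps\,|x_2-Z_2+c|<1,\qquad Z_1'-x_1+2\eps\,|x_2-Z_2'-c|<1 .
\end{equation}
We have $Z_1'-Z_1=2+D_1$ and $Z_2'-Z_2+2c=D_2-6\eps\theta$. Adding the two
inequalities and using the triangle inequality gives
\begin{equation}\label{eq:overlap}
D_1+2\eps\,|D_2-6\eps\theta|<0 .
\end{equation}

Conversely, suppose that \eqref{eq:overlap} holds. We can then choose
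$x\in E$ with $x_2=Z_2-c$ and
\[
Z_1+1+D_1+2\eps\,|D_2-6\eps\theta|<x_1<Z_1+1 .
\]
This point satisfies \eqref{eq:two}. Moreover $x-Z=v_1/2+O(\eta)$ and
$x-Z'=-v_1/2+O(\eta)$. In each of the other ten inequalities that define the
two bodies, the left side is therefore at most $\frac12+O(\eta)$. For small
$\eta$ it follows that $x$ is interior to both bodies.
\end{proof}

\subsection{Deformed honeycombs}

Consider a family of bodies, one for each site $p$, with lifted centres
\begin{equation}\label{eq:Z}
Z(p)=p+6\eps\,W(p),\qquad W=(W_1,W_2,W_3)\colon\Lambda\to\R^3 .
\end{equation}
For these points to be lifted centres we need
\begin{equation}\label{eq:sum}
W_1(p)+W_2(p)+W_3(p)=\pm\tfrac12 ,
\end{equation}
and the sign says whether the body is a translate of $K$ or of $-K$.
Provided that $\eps$ and all the vectors $\eps\Delta_jW(p)$ are small,
Lemma~\ref{lem:contact} says that the bodies at neighbouring sites have
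disjoint interiors if and only if
\begin{equation}\label{eq:pack}
\Delta_jW_j\ \ge\ -2\eps\,|\Delta_jW_{j+1}-\theta|
\qquad\text{at every site, for } j=1,2,3 .
\end{equation}
Under the same proviso the other pairs of bodies are automatically disjoint.
Indeed $\|Z(p)-Z(q)\|/\|p-q\|$ is uniformly close to $1$, and distinct sites
that are not neighbours are at a distance of at least $3/2$ times the
diameter of $H$.

Every $W$ that we meet will differ by a bounded amount from a linear map. By
\eqref{eq:sum}, that map takes values in $E$. We may therefore write
\[
W(p)=\tfrac13Mp+O(1),
\]
where $M$ is a $3\times3$ matrix whose rows and columns sum to zero. The
entry $M_{ij}$ is the mean of $\Delta_jW_i$. Split $M$ into its symmetric
and antisymmetric parts as
\[
M=S+tJ,\qquad J_{j+1,j}=1,\quad J_{j+2,j}=-1,\quad J_{jj}=0 .
\]
We call $t$ the \emph{twist} of $W$. The rows of $S$ sum to zero, so its
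entries are fixed linear combinations of $M_{11}$, $M_{22}$ and $M_{33}$.

The bodies lie at bounded distance from the corresponding points of the
lattice $(I+2\eps M)\Lambda$. The area per body is thus $a|H|$, where $a$ is
the determinant of $I+2\eps M$ on $E$. On that plane $J$ is $\sqrt3$ times a
quarter turn, and so
\begin{equation}\label{eq:area}
a=1+2\eps\tr M+12\eps^2t^2+4\eps^2\det(S|_E).
\end{equation}
For any packing with area per body $a|H|$, we call $a$ the \emph{relative
area}. The density is $|K|/(a|H|)$, so for a given $K$ our aim is to make
$a$ small.

\subsection{Sturmian packings}

\begin{proposition}\label{prop:construct}
Let $0<\alpha<1$ and put $\beta=\alpha-\frac12$. For all small $\eps$ there
is a packing with relative area
\[
1+\eps^2\bigl(12(\beta+\theta)^2-12\theta^2-6\bigr)+O(\eps^3).
\]
If $\alpha$ is rational with denominator $q$, then this packing has $q^2$
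bodies per period.
\end{proposition}

\begin{proof}
Choose real numbers $\rho_1,\rho_2,\rho_3$ with sum zero and with
$\rho_1\notin\Z+\alpha\Z$. Put
\[
f_j(n)=\lfloor\alpha n+\rho_j\rfloor-\tfrac n2+\tfrac12 .
\]
At any site the three numbers $\alpha n_j+\rho_j$ sum to zero and are not
all integers. Their fractional parts sum to $1$ or $2$, and hence
\[
f_1(n_1)+f_2(n_2)+f_3(n_3)=\pm\tfrac12 .
\]
We also have $f_j(n)=\beta n+O(1)$ and $f_j'(n)=\pm\frac12$. The latter
implies
\begin{equation}\label{eq:abs}
|f_j'(n)-\theta|=\tfrac12-2\theta f_j'(n).
\end{equation}

Let $\lambda=\eps-4\eps^2$, and define
\[
W_j=f_j(n_j)+4\eps\theta\bigl(f_{j+1}(n_{j+1})-f_j(n_j)\bigr)-\lambda n_{j+1}.
\]
The last two terms cancel on summing over $j$, so \eqref{eq:sum} holds. Fix
a site and an index $j$, and write $g=f'_{j+1}(n_{j+1})$ and
$h=f'_{j+2}(n_{j+2}-1)$. Then
\[
\Delta_jW_j=4\eps\theta g-\lambda,\qquad
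\Delta_jW_{j+1}=g-4\eps\theta(g+h)+\lambda .
\]
The second expression is within $2\eps$ of $g$. By \eqref{eq:abs},
\[
-2\eps\,|\Delta_jW_{j+1}-\theta|
\le-2\eps\bigl(\tfrac12-2\theta g-2\eps\bigr)
=4\eps\theta g-\lambda=\Delta_jW_j .
\]
Thus \eqref{eq:pack} holds. The differences $\Delta_jW$ are bounded
independently of $\eps$, so for small $\eps$ we have a packing.

For this $W$ we have $M_{jj}=4\eps\theta\beta-\eps+4\eps^2$ and
$t=\beta+O(\eps)$. Formula~\eqref{eq:area} gives
\[
a=1+\eps^2(24\theta\beta-6+12\beta^2)+O(\eps^3),
\]
as claimed. If $\alpha$ has denominator $q$, then for each $v\in q\Lambda$
the vector $W(p+v)-W(p)$ lies in $E$ and does not depend on $p$. The packing
then has $[\Lambda:q\Lambda]=q^2$ bodies per period.
\end{proof}

The best slope is $\alpha=\frac12-\theta$, for which the coefficient of
$\eps^2$ is
\[
\mathcal E^*=-6-12\theta^2 .
\]
When $\theta=0$, the choice $\alpha=\frac12$ and
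$(\rho_1,\rho_2,\rho_3)=(\frac14,\frac14,-\frac12)$ gives the packing of
Figure~\ref{fig:four}.

\section{Rigidity of packings with a short period}\label{sec:rigid}

We now turn to the competitors. Let $\Gamma$ be a sublattice of $\Lambda$ of
finite index. A \emph{row pattern} for $\Gamma$ is a triple of functions
$f_1,f_2,f_3\colon\Z\to\R$ with the following properties.
\begin{itemize}
\item At every site, $f_1(n_1)+f_2(n_2)+f_3(n_3)=\pm\frac12$.
\item Each of the functions $p\mapsto f_j'(n_j)$ is $\Gamma$-periodic.
\item The three means $\avg{f_j'}$ have a common value $t$.
\end{itemize}
Its \emph{energy} is
\begin{equation}\label{eq:energy}
\mathcal E=12t^2-4\sum_{j=1}^3\avg{\,|f_j'-\theta|\,}.
\end{equation}

\begin{proposition}\label{prop:rigid}
Fix $m$ and $\theta$. Suppose that for a sequence of values $\eps\to0$ we
have packings of $K(\eps,\theta)$ with at most $m$ bodies per period and
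with relative areas $a_\eps\le1$. Then there is a row pattern, for a
sublattice of index at most $m$, whose energy satisfies
\[
\mathcal E\le\limsup\,(a_\eps-1)/\eps^2 .
\]
\end{proposition}

\begin{proof}
We pass to subsequences freely. The proof has three steps.

\smallskip\noindent\emph{Step 1: the packings are deformed honeycombs.}
We may assume that each packing has exactly $N\le m$ orbits under a lattice
$\Gamma_\eps$. These lattices have covolume at most $m|H|$. They have no
short nonzero vectors, because $K$ contains a fixed circular disc. We may
therefore assume that suitable bases of them converge to a basis of a
lattice $\Gamma$. We may also assume that there are orbit representatives
$s_iK+z_i^\eps$, for $1\le i\le N$, with fixed signs $s_i$ and with
$z_i^\eps\to z_i$.

The hexagons $H+z_i+g$, for $g\in\Gamma$, have disjoint interiors, and their
area per body is at most $|H|$. They form a periodic family, so they tile
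the plane. Angles of $120^\circ$ cannot add up to a straight angle, so the
tiling is edge-to-edge and is a translate of the honeycomb. After a
translation, the points $z_i+g$ are exactly the sites, and $\Gamma$ has
index $N$ in $\Lambda$.

Use the chosen bases to match $\Gamma_\eps$ with $\Gamma$, and label each
body with the site to which it converges. Define $W$, which depends on
$\eps$, by \eqref{eq:Z}. A further small translation of each packing ensures
that $W(0)=\pm\frac16\one$. The functions $\Delta_iW_j$ are
$\Gamma$-periodic, and the number
\[
R=\max_{i,j,p}|\Delta_iW_j(p)|
\]
satisfies $\eps R\to0$. Hence \eqref{eq:sum}, \eqref{eq:pack} and
\eqref{eq:area} all apply.

\smallskip\noindent\emph{Step 2: $R$ is bounded.}
Put $G=\sum_j\avg{\,|\Delta_jW_j|\,}$. By \eqref{eq:pack} we have
$\Delta_jW_j\ge-2\eps(R+1)$ everywhere, and so
\[
G\le\tr M+12\eps(R+1).
\]
Each $|M_{jj}|$ is at most $R$ and at most $G$. Thus
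$|\det(S|_E)|\le C_0RG$ for an absolute constant $C_0$. Since $a_\eps\le1$,
formula~\eqref{eq:area} gives
\[
\tr M+6\eps t^2\le 2C_0\,\eps R\,G .
\]
Eventually $2C_0\eps R\le\frac12$. The last two displays then give
$\frac12G+6\eps t^2\le12\eps(R+1)$, whence
\begin{equation}\label{eq:bounds}
\max_{j,p}|\Delta_jW_j(p)|\le NG\le24N\eps(R+1),\qquad t^2\le2(R+1).
\end{equation}

Suppose that $R\to\infty$ along a subsequence. Along a further subsequence,
$W/R$ converges to a function $V$ with periodic differences and with
$\max|\Delta_iV_j|=1$. By \eqref{eq:sum} we have $V_1+V_2+V_3=0$. By
\eqref{eq:bounds} we have $\Delta_jV_j=0$, and $V$ has twist zero.

We can therefore write $V_j=g_j(n_j)$. Applying $\Delta_j$ to the sum
$V_1+V_2+V_3$ gives
\[
g'_{j+1}(n_{j+1})=g'_{j+2}(n_{j+2}-1).
\]
Any two row numbers can be chosen independently, so $g_1'$, $g_2'$ and
$g_3'$ are all equal to one constant. That constant is the twist of $V$,
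which is zero. All the differences of $V$ then vanish, a contradiction.

\smallskip\noindent\emph{Step 3: passing to the limit.}
Since $R$ is bounded, we may assume that $W$ itself converges. By
\eqref{eq:bounds}, the $j$th coordinate of the limit has the form
$f_j(n_j)$, and $S\to0$. Consequently
$M_{j+1,j}=\avg{\Delta_jW_{j+1}}$ converges both to $\avg{f'_{j+1}}$ and to
the limit of the twists. Together with \eqref{eq:sum}, this shows that
$(f_1,f_2,f_3)$ is a row pattern for $\Gamma$.

Finally, averaging \eqref{eq:pack} and substituting in \eqref{eq:area} gives
\[
\frac{a_\eps-1}{\eps^2}\ \ge\
12t^2-4\sum_j\avg{\,|\Delta_jW_{j+1}-\theta|\,}+4\det(S|_E).
\]
The right side converges to the energy of the row pattern.
\end{proof}

\section{Classification of row patterns}\label{sec:classify}

\begin{lemma}\label{lem:classify}
Let $|\theta|<1/12$, and suppose that a row pattern for $\Gamma$ has energy
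at most $\mathcal E^*=-6-12\theta^2$. Then $\frac12-\theta$ is rational, and
the square of its denominator divides $[\Lambda:\Gamma]$.
\end{lemma}

\begin{proof}
A step by $v_j$ changes $f_1(n_1)+f_2(n_2)+f_3(n_3)$ by
$f'_{j+1}(n_{j+1})-f'_{j+2}(n_{j+2}-1)$. The two row numbers here are
independent, so
\begin{equation}\label{eq:diff}
f_i'(n)-f_j'(k)\in\{-1,0,1\}\qquad\text{for all } i\ne j\text{ and all }n,k\in\Z .
\end{equation}
In particular, all the values of $f_1'$, $f_2'$ and $f_3'$ are congruent
modulo $1$. We will use the elementary bounds
\begin{align}
12t^2-12|t-\theta|&\ge-3-12|\theta|>-6,\label{eq:b1}\\
12t^2-8|t-\theta|-4&\ge-\tfrac{16}3-8|\theta|>-6.\label{eq:b2}
\end{align}

\smallskip\noindent\emph{Case 1: two of the values differ by at least $2$.}
By \eqref{eq:diff} they are values of the same function, say $f_1'$, and
every value of $f_2'$ or $f_3'$ is within $1$ of both. So $f_2'$ and $f_3'$
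are constant, equal to $t$, and $f_1'$ takes its values in $[t-1,t+1]$. Its
mean is $t$, so convexity gives
\[
\avg{\,|f_1'-\theta|\,}\le\tfrac12|t-1-\theta|+\tfrac12|t+1-\theta|
=\max(1,|t-\theta|).
\]
Hence $\mathcal E\ge12t^2-8|t-\theta|-4\max(1,|t-\theta|)$. This exceeds
$-6$ by \eqref{eq:b1} and \eqref{eq:b2}, so the case cannot occur.

\smallskip\noindent\emph{Case 2: all the values lie in
$\{b-\frac12,b+\frac12\}$ for some $b$.}
The three functions have the same mean, so they take the larger value with
the same frequency $\alpha$. With $\beta=\alpha-\frac12$ we have
$t=b+\beta$.

If $|b-\theta|\ge\frac12$, then $f_j'-\theta$ does not change sign. In that
event $\mathcal E=12t^2-12|t-\theta|$, which is excluded by \eqref{eq:b1}.
Otherwise
\[
\avg{\,|f_j'-\theta|\,}
=\alpha\bigl(b+\tfrac12-\theta\bigr)+(1-\alpha)\bigl(\theta-b+\tfrac12\bigr)
=\tfrac12+2\beta(b-\theta),
\]
and therefore
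\[
\mathcal E=12(b+\beta)^2-6-24\beta(b-\theta)
=\mathcal E^*+12b^2+12(\beta+\theta)^2 .
\]
The hypothesis forces $\beta=-\theta$, that is, $\alpha=\frac12-\theta$.

The $j$th row numbers of the points of $\Gamma$ form a subgroup $d_j\Z$ of
$\Z$, with $d_j\ge1$, and $f_j'$ has period $d_j$. Thus $\alpha d_j$ is an
integer. So $\alpha$ is rational, and its denominator $q$ divides every
$d_j$. This says that $\Gamma\subseteq q\Lambda$, and so $q^2$ divides
$[\Lambda:\Gamma]$.
\end{proof}

We can now compare the Sturmian packings with all packings of short period.

\begin{theorem}\label{thm:precise}
Let $m$ be a positive integer and let $\frac5{12}<\alpha<\frac7{12}$.
Suppose that $\alpha$ is irrational, or that it is rational with denominator
$q$ and $q^2>m$. Put $\theta=\frac12-\alpha$. Then for all sufficiently
small $\eps$, the packing of $K=K(\eps,\theta)$ given by
Proposition~\ref{prop:construct} has density greater than $\delta_m(K)$.
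\end{theorem}

\begin{proof}
That packing has relative area $1+\eps^2\mathcal E^*+O(\eps^3)$. If the
conclusion fails, then for a sequence $\eps\to0$ there are packings with at
most $m$ bodies per period and with
\[
a_\eps\le1+\eps^2\mathcal E^*+O(\eps^3).
\]
Since $\mathcal E^*<0$, these relative areas are eventually less than $1$.
Proposition~\ref{prop:rigid} gives a row pattern of energy at most
$\mathcal E^*$ for a sublattice of index at most $m$. This contradicts
Lemma~\ref{lem:classify}.
\end{proof}

Taking $\alpha=\frac12$ and $m=3$ proves Theorem~\ref{thm:main}. Taking
$\alpha$ irrational proves the first statement of Theorem~\ref{thm:all}.

\section{A family of counterexamples near the circle}\label{sec:family}

The argument depends mainly on the shape of $K$ near the midpoints of the
sides of $H$, and so we can round off the rest. Let $B$ be the circular disc
inscribed in $H$. Fix $r>1$, and put
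\[
K^r=K(\eps,\theta)\cap rB .
\]
We claim that Theorem~\ref{thm:precise} holds for $K^r$, with the bound on
$\eps$ now depending also on $r$. Two points need to be checked.

The first is Lemma~\ref{lem:contact}. Its inequality still implies
disjointness, because $K^r\subseteq K$. For the converse, the common
interior point that we constructed lies within $O(\eta)$ of $\pm v_j/2$,
measured from the centres of the two bodies. The points $\pm v_j/2$ are
interior to $rB$, so the same point serves once $\eta$ is small in terms
of~$r$.

The second is Step~1 in the proof of Proposition~\ref{prop:rigid}. The limit
is now a periodic packing by translates of $H\cap rB$, with area per body at
most $|H|$. The corresponding translates of $B$ also form a packing. We use
the classical fact that every Voronoi cell of a packing by translates of $B$
has area at least $|H|$, with equality only for a regular hexagon
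circumscribed about its disc (see~\cite{Lagerungen}). By periodicity, every
cell is such a hexagon, and the centres form a congruent copy of $\Lambda$.
In every direction other than $\pm v_j$, the body $H\cap rB$ extends beyond
$B$. The vectors between neighbouring centres must therefore be $\pm v_j$,
and the centres form a translate of $\Lambda$.

The remainder of the proof is unchanged. Choosing first $r$ close to $1$ and
then $\eps$ small, we obtain discs arbitrarily close to $B$ with
$\delta_{T^*}>\delta_m$.

Finally, suppose that $L$ and $L'$ are convex discs with
$\mu^{-1}L\subseteq L'\subseteq\mu L$. Any packing of either disc yields,
after scaling, a packing of the other with the same number of bodies per
period and with at least $\mu^{-4}$ times the density. Thus $\delta_{T^*}$
and $\delta_m$ are continuous in the Hausdorff metric, and the condition
$\delta_{T^*}>\delta_m$ is open. Smooth, strictly convex discs are dense
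among convex discs, which completes the proof of Theorem~\ref{thm:all}.

\section{Conclusion}

We have shown that Rogers's theorem does not extend to packings by a convex
disc and its image under a halfturn, either with double lattices or with any
fixed number of bodies per period. The result is consistent with the local
optimality theorem of Kallus and Kusner. Our packings use different
arrangements of signs from a double lattice, and no small motion of the
bodies changes those signs.

We have not determined $\delta_{T^*}(K)$ for our dodecagons. Our argument
uses compactness, so it gives no explicit value of $\eps$, and the
admissible range of $\eps$ depends on $m$. The following questions remain
open.

\begin{itemize}
\item For irrational $\theta$ and one fixed small $\eps$, does
$K(\eps,\theta)$ have any periodic densest packing? A negative answer would
seem to require a version of Proposition~\ref{prop:rigid} that is uniform in
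the period.

\item How large can the ratio $\delta_{T^*}(K)/\delta_{L^*}(K)$ be? It is at
most $2/\sqrt3$ by~\cite{KK}. The advantage established here is only of
order $\eps^2$.

\item What is the least number of sides of a convex polygon with
$\delta_{T^*}>\delta_{L^*}$? It lies between $5$ and $12$.
\end{itemize}

\end{document}
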